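\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Hall's condition, parity and measurable equidecompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of bounded measurable sets that are equidecomposable with measurable pieces. The criterion is Hall's condition for measurable sets together with a parity condition, which can only fail on two-ended components. It holds for every amenable group of isometries of $\R^n$, and for the non-amenable group of isometries of $\R^3$ with algebraic linear parts. Gardner's conjecture for sets with nonempty interior follows, as does a measurable cancellation law for odd multiples.
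\end{abstract}

\maketitle

\section{Introduction}

Given a set of isometries $\Gamma$, two sets $A,B\subseteq\R^n$ are $\Gamma$-{\it equidecomposable} if $A$ can be cut into finitely many pieces whose images under suitable elements of $\Gamma$ partition $B$. Let $G(\Gamma)$ be the bipartite graph on disjoint copies of $A$ and $B$ in which $a$ and $b$ are adjacent if $b\in\Gamma a$. For finite $\Gamma$ an equidecomposition amounts to a perfect matching of $G(\Gamma)$, so Hall's theorem decides its existence. The Banach--Tarski paradox \cite{BT} shows that the pieces cannot always be chosen Lebesgue measurable. Amenable groups preserve a finitely additive extension of the Lebesgue measure $\lambda$ to all sets \cite{My,TW}, and Gardner expected that they always allow measurable pieces.

\begin{conj}\cite{G}
Bounded measurable subsets of $\R^n$ that are equidecomposable by an amenable group of isometries are also equidecomposable, by arbitrary isometries, with measurable pieces.
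\end{conj}

The question behind this conjecture is when Hall's condition yields a measurable equidecomposition. Laczkovich's circle squaring \cite{L2} was made measurable by Grabowski, M\'ath\'e and Pikhurko \cite{GMP1} and Borel by Marks and Unger \cite{MU}. Cie\'sla and Sabok \cite{CS} proved a measurable Hall theorem for uniformly distributed sets in actions of abelian groups. On the negative side, Laczkovich \cite{L1} found a graph of maximum degree two with a perfect matching but no measurable one, and Kun \cite{K1} showed that for this example the whole generated group $\langle\Gamma\rangle$ does not suffice either. Bowen, Kun and Sabok \cite{BKS} then reduced the existence of measurable perfect matchings in hyperfinite bipartite graphs to the two-ended case.

Much less is known without amenability. Kun \cite{K2} constructed a $3$-regular measure preserving bipartite forest with no measurable perfect matching. In $\R^3$ the positive results of \cite{GMP2} cover the domains of expansion, which include all bounded measurable sets with nonempty interior. Cie\'sla and Grabowski \cite{CG} showed that a compact set of positive measure need not be such a domain, and the case of general compact sets is singled out in \cite{BKS} as a hard problem.

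We give a criterion that makes no assumption on the shape of the sets. It consists of two conditions on $G(\Gamma)$, where $N$ denotes the neighborhood.
\begin{itemize}
\item[(H)] $\lambda(N(U))\geq\lambda(U)$ for every measurable subset $U$ of $A$ or of $B$.
\item[(P)] There is a measurable set of edges in which almost every vertex has odd degree.
\end{itemize}

\begin{theorem}\label{main}
Let $\Lambda$ be a group of isometries of $\R^n$. Assume that $\Lambda$ is amenable, or that $n=3$ and the linear parts of the elements of $\Lambda$ have algebraic entries. Let $A,B\subseteq\R^n$ be bounded measurable sets.
\begin{enumerate}
\item $A$ and $B$ admit a measurable $\Lambda$-equidecomposition up to nullsets if and only if $G(\Gamma)$ satisfies {\rm(H)} and {\rm(P)} for some finite $\Gamma\subseteq\Lambda$. In this case the elements of $\langle\Gamma\rangle$ suffice.
\item {\rm(H)} implies {\rm(P)} if the two-ended components of $G(\Gamma)$ form a nullset.
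\end{enumerate}
\end{theorem}

If $A$ and $B$ are also $\Lambda$-equidecomposable with arbitrary pieces then no nullset has to be removed: use those pieces on a nullset that is invariant under all the isometries involved and contains the exceptional points.

For $n\leq2$ the theorem applies to the group of all isometries. For $n=3$ it applies to a group that contains all translations and free groups of rotations, and hence gives rise to the Banach--Tarski paradox. For these groups the obstruction of \cite{L1,K1} is the only one beyond (H); note that in a $2$-regular graph (P) asks exactly for a perfect matching. The theorem is false for abstract measure preserving actions. The forest of \cite{K2} satisfies (H) and (P), but it has no nonzero bounded circulation, and so no measurable perfect matching even at bounded distance.

We write $mA$ for the disjoint union of $m$ formal copies of $A$.

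\begin{cor}\label{gardner}
Let $A,B\subseteq\R^n$ be bounded measurable sets that are equidecomposable by an amenable group of isometries. Then $2A$ and $2B$ are measurably equidecomposable by this group. If $A$ has nonempty interior then $A$ and $B$ are measurably equidecomposable.
\end{cor}

\begin{cor}\label{cancel}
Let $\Lambda,A,B$ be as in Theorem~\ref{main}, and assume that $mA$ and $mB$ are measurably $\Lambda$-equidecomposable for some $m\geq1$. Then so are $2A$ and $2B$. If $m$ is odd then so are $A$ and $B$.
\end{cor}

The amenable case of the theorem is close to \cite{BKS}, and for translations the second part of Corollary~\ref{gardner} follows from \cite{CS}. Our main contribution is the non-amenable case. It rests on Proposition~\ref{prop}, which says that a forest like the one in \cite{K2} cannot be built from these isometries. Two questions are not settled here. For sets with empty interior we reduce Gardner's conjecture to (P), but do not decide it. We also cannot remove the assumption on the linear parts, though we only use it through the separation property \eqref{dio}.

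Flows were brought into the subject in \cite{MU}, rounding by extreme points comes from \cite{BKS}, and the duality between circulations and potentials from \cite{K2}. On the sphere we follow the method of Bourgain and Gamburd \cite{BG} in the form given by Benoist and de Saxc\'e \cite{BdS}. The outcome is analogous to the theorem of Chifan and Ioana \cite{CI} on subrelations of Bernoulli actions. The idea of passing from rotations to isometries by multiplying Fourier transforms is due to Lindenstrauss and Varj\'u \cite{LV}. They assume a spectral gap for the rotations, which our graphs need not have.

\section{The proof}

Let $X$ be $\R^n$ or the unit sphere $S^2$. Until the proof of the Theorem, $\Gamma$ is a finite symmetric set of isometries of $X$ containing the identity, and $\Lambda=\langle\Gamma\rangle$. A $\Gamma$-{\it graph} is a Borel graph whose vertex set $V$ is a bounded Borel subset of finitely many copies of $X$, called {\it sheets}. Every oriented edge $(x,y)$ has a Borel label $\gamma(x,y)=\gamma(y,x)^{-1}\in\Gamma$, which maps the position of $x$ in $X$ to the position of $y$. We denote a bound on the degrees by $D$, and write $\int_E f=\int_V\sum_{y\sim x}f(x,y)\,d\lambda(x)$. Nullsets that are unions of components are discarded without mention.

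A {\it flow} is a measurable antisymmetric real function $\phi$ on the oriented edges, and $\dv\phi(x)=\sum_{y\sim x}\phi(x,y)$. A {\it circulation} is a flow with zero divergence. A graph is {\it hyperfinite} if its components can be made finite by deleting edges of arbitrarily small measure. It is $\kappa$-{\it expanding} if at least $\kappa|U|$ edges leave every finite vertex set $U$, and {\it expanding} if this holds for some $\kappa>0$. We need three standard facts.
\begin{itemize}
\item[(F1)] If $\Lambda$ is amenable then every $\Gamma$-graph is hyperfinite \cite{CFW}.
\item[(F2)] A $\Gamma$-graph that is not hyperfinite has an expanding induced Borel subgraph of positive measure \cite{Ka}. Indeed, keep deleting finite sets $U$ left by fewer than $\kappa|U|$ remaining edges. If only a nullset survives then edges of measure at most $\kappa\lambda(V)$ have cut the graph into finite pieces.
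\item[(F3)] If a set $W$ of finite measure induces a hyperfinite subgraph of a $\kappa$-expanding measure preserving graph then the edges leaving $W$ have measure at least $\kappa\lambda(W)$. This follows by cutting $W$ into finite pieces.
\end{itemize}

If $F$ is an acyclic $\Gamma$-graph and $\Lambda$ acts on a countable set $Z$, let $F\times Z$ be the graph on $V\times Z$ in which $(x,z)$ is adjacent to $(y,\gamma(x,y)z)$ for $y\sim x$. We use the counting measure on $Z$. Every component of $F\times Z$ is a copy of a component of $F$.

Consider the lazy random walk $Pu(x)=u(x)+\frac1{2D}\sum_{y\sim x}(u(y)-u(x))$, a self-adjoint operator on $L^2(V)$. A sequence of Borel functions $u_k:V\to\mathbb{C}$ of modulus one is {\it drifting} if
$$\int_E|u_k(x)-u_k(y)|^2\to0\quad\text{and}\quad\|P^{R_k}u_k\|_2\to0\ \text{ for some integers }R_k .$$
Such a sequence tends to zero weakly. Indeed, a weak limit point $u$ is constant on the components, so $Pu=u$ and $\langle u_k,u\rangle=\langle P^{R_k}u_k,u\rangle\to0$.

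\begin{lemma}\label{drift}
Let $F$ be an acyclic $\Gamma$-graph with no nonzero bounded circulation. Let $F'$ be an induced Borel subgraph of $F\times Z$ with infinite components, contained in $V\times Z_0$ for a finite set $Z_0$. Then $F'$ has a drifting sequence.
\end{lemma}

\begin{proof}
A bounded flow on $F$ that annihilates all gradients $\nabla p(x,y)=p(y)-p(x)$, $p\in L^1(V)$, is a circulation. Hence the gradients are dense among the integrable flows.

Fix a small $\eps>0$, and let $P$ be the walk on $F'$. Its transition probabilities tend to zero, since the components are infinite. So there is an $R$ with
$$\int_{V(F')}\sum_yP^{2R}(x,y)(\cos\eps)^{\mathrm{dist}(x,y)}<\eps .$$
Fix a Borel orientation of $F$ and a finite Borel edge coloring in which the edges of every path of length at most $2R$ get distinct colors. For a choice $s$ of a sign for each color, let $\omega_s$ be the flow with value $\pm\eps$ on the oriented edges, the sign being that of the color. Choose $p_s$ with $\nabla p_s$ very close to $\omega_s$ in $L^1$, and lift $e^{ip_s}$ to a function $u_s$ on $F'$. Then $\int_{E(F')}|u_s(x)-u_s(y)|^2=O(\eps)$.

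If $\mathrm{dist}(x,y)\leq2R$ then the average of $u_s(y)\overline{u_s(x)}$ over $s$ is $(\cos\eps)^{\mathrm{dist}(x,y)}$, up to an error whose integral is as small as we wish. Hence $\|P^Ru_s\|_2^2=\langle P^{2R}u_s,u_s\rangle<2\eps$ for some $s$. Let $\eps\to0$.
\end{proof}

The edge set is merely measurable, so the next step is to localize. A {\it partition into cells} is a finite Borel partition of $V$ into sets of positive measure. Isometries act on $L^2(X)$ by $\gamma U=U\circ\gamma^{-1}$. We normalize the measure on $V$ to have total mass one.

\begin{lemma}\label{local}
Assume that a $\Gamma$-graph has a drifting sequence, and let $\eps>0$. There are a partition into cells and maps $U^k:V\to L^2(X)$, constant on the cells, such that $\|U^k_x\|\leq1$, $\int_V\|U^k_x\|^2\geq\frac12$ and
$$\int_E\|\gamma(x,y)U^k_x-U^k_y\|^2\leq\eps\quad\text{for all large }k.$$
The functions $U^k_x$ are supported in a fixed ball and tend to zero weakly as $k\to\infty$.
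\end{lemma}

\begin{proof}
Extend $u_k$ by zero to the whole of each sheet. Let $W^k_x$ be the restriction of $u_k$ to the ball of radius $\delta$ around $x$ in the sheet of $x$, divided by the square root of the volume of this ball. Then $\|W_x^k\|^2$ is the density of $V$ in the ball.

Fix a label $\gamma$ and two sheets, and let $Y$ be the set of the starting points of the edges with this label from the first sheet to the second. Denote the endpoint of such an edge by $\gamma x$. For $x\in Y$ the quantity $\|\gamma W^k_x-W^k_{\gamma x}\|^2$ is the average of $|u_k(w)-u_k(\gamma w)|^2$ over the ball around $x$. Integrate over $x\in Y$. The points $w\notin Y$ contribute an amount that tends to zero with $\delta$, uniformly in $k$, by the Lebesgue density theorem. The points $w\in Y$ contribute at most $\int_Y|u_k(w)-u_k(\gamma w)|^2$, which tends to zero with $k$.

Fix a small $\delta$. On each sheet the maps $x\mapsto W_x^k$ are uniformly equicontinuous. So we may take cells of small diameter and replace $W^k_x$ by its value at a fixed point of the cell of $x$.
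\end{proof}

From now until the end of Proposition~\ref{prop} we assume that $X$ is $S^2$ or $\R^3$, and that the linear part $\theta(\gamma)\in O(3)$ of every $\gamma\in\Gamma$ has algebraic entries. Clearing denominators and taking norms in a number field gives a $b>0$ such that
\begin{equation}\label{dio}
\|\theta(\gamma)-1\|\geq e^{-bL}\quad\text{whenever }\gamma\in\Gamma^L\text{ and }\theta(\gamma)\neq1 .
\end{equation}
Let $B_\eta\subseteq SO(3)$ be the set of rotations by an angle at most $\eta$. For a measure $\mu$ on $SO(3)$, let $\mu_\delta$ be its convolution with the normalized indicator function of $B_\delta$. We use the following flattening lemma \cite[Lemma 2.5]{BdS}.

\smallskip
{\it For every $\kappa>0$ there is an $\eps>0$ such that the following holds for all small $\delta$. Let $\mu$ be a symmetric probability measure on $SO(3)$ with $\|\mu_\delta\|_2^2\geq\delta^{-1/2}$. If $\mu*\mu(HB_r)\leq\delta^{-\eps}r^\kappa$ for every $r\geq\delta$ and every proper closed connected subgroup $H$, then $\|\mu_\delta*\mu_\delta\|_2\leq\delta^\eps\|\mu_\delta\|_2$.}
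\smallskip

We regard representations of $O(3)$ as representations of $\Lambda$ via $\theta$, and denote the regular representation of $\Lambda$ by $\reg$. It is important that the constant $c$ in the next lemma does not depend on $\ell$.

\begin{lemma}\label{bg}
For every $a>0$ there is a $c>0$ with the following property. Let $\nu$ be a symmetric probability measure on $\Gamma^\ell$ with $\|\reg(\nu)\|\leq e^{-a\ell}$. Then $\|\pi(\nu)\|\leq e^{-c\ell}$ for every irreducible representation $\pi$ of $O(3)$ whose dimension is large enough in terms of $\ell$.
\end{lemma}

\begin{proof}
Let $\bar\nu$ be the image of $\nu$ in $O(3)/\{\pm1\}=SO(3)$, and put $b'=8b+3$. Every proper closed connected subgroup $H$ of $SO(3)$ is abelian. Let $j\geq1$, $r\leq e^{-b'j\ell}$ and $g\in SO(3)$, and let $Y$ be the set of the elements of $\Gamma^{j\ell}$ with image in $gHB_r$. The images of the elements of $Y^{-1}Y$ lie in $HB_{2r}$. So the commutator of two such elements lies in $\Gamma^{8j\ell}$ and has its linear part in $B_{8r}$, and this linear part is trivial by \eqref{dio}. Hence $Y$ is contained in a left coset of a solvable subgroup $\Lambda_0$. The representation $\ell^2(\Lambda/\Lambda_0)$ is weakly contained in $\reg$, so $\bar\nu^{*j}(gHB_r)\leq e^{-aj\ell}$.

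Let $\delta$ be small and $k_0=\lfloor\log(1/\delta)/(b'\ell)\rfloor$. Applying the last estimate to the last $j=\lfloor\log(1/r)/(b'\ell)\rfloor$ steps gives
$$\bar\nu^{*k}(HB_r)\leq e^{a\ell}r^{a/b'}\quad\text{for all }k\geq k_0\text{ and }\delta\leq r\leq1 .$$
Take $\eps$ from the flattening lemma for $\kappa=a/b'$. If $\delta$ is small in terms of $\ell$ then the non-concentration hypothesis holds for all the measures $\mu=\bar\nu^{*2^tk_0}$. We have $\|(\mu*\mu)_\delta\|_2=O(\|\mu_\delta*\mu_\delta\|_2)$, and initially $\|\mu_\delta\|_2\leq\delta^{-2}$. Hence $\|(\bar\nu^{*k})_\delta\|_2^2\leq\delta^{-1/2}$ for $k=2^Tk_0$, where $T=\lceil4/\eps\rceil$.

Let $\dim\pi=2N+1$ and $\delta=1/(2N)$, so that $\|\pi(h)-1\|\leq\frac12$ on $B_\delta$. Since $\pi(-1)=\pm1$, the operator $\pi(\nu)^k$ is the Fourier coefficient of a signed measure on $SO(3)$ dominated by $\bar\nu^{*k}$. Parseval's formula gives $(2N+1)\|\pi(\nu)\|^{2k}\leq4\delta^{-1/2}$. Thus $\|\pi(\nu)\|^{2k}\leq\delta^{1/4}$ for large $N$, and $c=b'/2^{T+3}$ works.
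\end{proof}

For a function $\Phi$ on $V\times O(3)$ with values in a Hilbert space put
$$\E(\Phi)=\int_E\int_{O(3)}\|\Phi(y,\theta g)-\Phi(x,g)\|^2\,dg,\qquad\text{where }\theta=\theta(\gamma(x,y)).$$

\begin{lemma}\label{rigid}
Let $F$ be an acyclic expanding $\Gamma$-graph. There is a constant $C$ such that for every partition into cells and every $\eps>0$ there is an $\eta>0$ with the following property. If $\Phi$ is a square integrable function on $V\times O(3)$ with values in any separable Hilbert space, and $\Phi(x,g)$ depends on $x$ only through its cell, then
$$\int_V\int_{O(3)}\|\Phi(x,gh)-\Phi(x,g)\|^2\,dg\leq C\E(\Phi)+\eps\|\Phi\|_2^2\quad\text{for every }h\in B_\eta .$$
\end{lemma}

\begin{proof}
For a unitary representation $\pi$ of $\Lambda$ consider the operator
$$P_\pi\Phi(x)=\Phi(x)+\frac1{2D}\sum_{y\sim x}\big(\pi(\gamma(y,x))\Phi(y)-\Phi(x)\big)$$
on vector valued functions. It satisfies $0\leq P_\pi\leq1$. The operator $P_{\reg}$ is the lazy walk on $F\times\Lambda$. If $(x,\gamma)$ and $(x',\gamma)$ lie in the same component of this graph then $x$ and $x'$ have the same position. So every subset of $V\times\Lambda$ with finitely many second coordinates induces finite components. Now (F3) and Cheeger's inequality give $\|P_{\reg}\|\leq e^{-2a}$, where $a>0$ depends only on $F$. Take $c\leq a$ from Lemma~\ref{bg}.

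Let $m$ be the number of cells, and let $Q_\pi$ be the compression of $P_\pi$ to the functions that are constant on the cells. Choose $\ell$ with $m\leq e^{c\ell/2}$. The diagonal entries of the positive $m\times m$ operator matrix $Q_\pi^\ell$ are of the form $\pi(\nu_i)$, where $\nu_i$ is a symmetric nonnegative measure on $\Gamma^\ell$ that does not depend on $\pi$. The trivial representation shows that $\nu_i$ has mass at most one, and the regular one that $\|\reg(\nu_i)\|\leq e^{-2a\ell}$. Either the mass is at most $e^{-a\ell}$, or Lemma~\ref{bg} applies to the normalized measure. Therefore every irreducible $\pi$ of $O(3)$ of large dimension satisfies
$$\|Q_\pi\|^\ell\leq\sum_{i=1}^m\|\pi(\nu_i)\|\leq me^{-c\ell},\qquad\text{and so}\qquad\|Q_\pi\|\leq e^{-c/2}.$$

Use the Peter--Weyl theorem in the variable $g$ to write $\Phi=\Phi_0+\Phi_1$, where $\Phi_1$ corresponds to these representations and $\Phi_0$ to the finitely many others. Left and right translations respect this orthogonal decomposition. For the left regular representation $\pi$ of $O(3)$ we have $\E(\Phi)=4D\langle(1-P_\pi)\Phi,\Phi\rangle$. Hence $\|\Phi_1\|_2^2=O(\E(\Phi))$, with a constant depending only on $F$. Right translation by $h\in B_\eta$ moves $\Phi_0$ by at most $\sqrt\eps\,\|\Phi_0\|_2$ if $\eta$ is small enough.
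\end{proof}

\begin{lemma}\label{sphere}
If $X=S^2$ then no acyclic expanding $\Gamma$-graph of positive measure has a drifting sequence.
\end{lemma}

\begin{proof}
Otherwise take $U^k$ from Lemma~\ref{local}, and apply Lemma~\ref{rigid} to $\Phi(x,g)=g^{-1}U^k_x$. We have $\E(\Phi)\leq\eps$ for large $k$. Let $J$ be the average of the rotations in $B_\eta$, acting on $L^2(S^2)$. This compact operator commutes with $O(3)$, so $\int_V\|JU^k_x-U^k_x\|^2\leq(C+1)\eps$. But $JU_x^k\to0$ in norm, while $\int_V\|U^k_x\|^2\geq\frac12$. This is a contradiction for small $\eps$.
\end{proof}

In $\R^3$ drifting sequences can exist: if all labels fix the origin, take rapidly oscillating functions of the radius. We will show that every drifting sequence detects such a center. This needs two lemmas on the unitary representation
$$\rho(\theta,t)\psi(\zeta)=e^{-i\langle\zeta,t\rangle}\psi(\theta^{-1}\zeta),\qquad\psi\in L^2(S^2),$$
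where $(\theta,t)$ is the isometry $w\mapsto\theta w+t$. We abbreviate $\rho(1,t)$ to $\rho(t)$. For unit vectors put $d(\psi,\psi')=\min_{|z|=1}\|z\psi-\psi'\|$. We say that $\gamma$ {\it moves} $\psi$ by $d(\rho(\gamma)\psi,\psi)$. Set $\alpha=1/20$.

Fix a smooth probability density supported in the unit disc. For $0<s\leq\frac12$ let $\sigma=\sigma_s$ be the density on $S^2$ of its image under $w\mapsto(sw,\sqrt{1-s^2|w|^2})$. This lives on a small cap around the north pole $e$. Let $\mathcal U$ be the set of the functions $\psi\in L^2(S^2)$ with $|\psi|^2=\sigma$. The first lemma embeds $\mathcal U$, modulo translations, into a Hilbert space.

\begin{lemma}\label{embed}
There is a constant $C_0$, independent of $s$, and a map $T$ from $\mathcal U$ to the unit sphere of a separable Hilbert space such that for all $\psi,\psi'\in\mathcal U$ and $t\in\R^3$
\begin{enumerate}
\item $T(\rho(t)\psi)=T(\psi)$ and $\|T(\psi)-T(\psi')\|^2\leq C_0\|\psi-\psi'\|$,
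\item if $\|T(\psi)-T(\psi')\|\leq1$ then $d(\rho(t')\psi,\psi')\leq\alpha$ for some $t'\in\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\sigma$ as a measure on $\R^3$, and put $I_p=\int_{\R^3}|\hat\sigma|^p$. The ratio $I_4/I_p$ is invariant under invertible affine maps. Such a map takes $\sigma$ to the image of the fixed density under $w\mapsto(w,q_s(w))$, where $q_s(w)=s^{-2}(1-\sqrt{1-s^2|w|^2})$. The functions $q_s$ are uniformly smooth and uniformly convex on the unit disc. So in these coordinates stationary phase gives $|\hat\sigma(t)|=O((1+|t|)^{-1})$ uniformly in $s$, while $|\hat\sigma(t)|\geq1-2|t|$. Hence $I_4/I_p=O(p^3)$ uniformly in $s$. Fix an even $p\geq6$ such that $(I_p/2I_4)^{1/(p-4)}>1-\alpha^2/2$ for every $s$, and put
$$k(\psi,\psi')=\frac1{I_p}\int_{\R^3}|\langle\rho(t)\psi,\psi'\rangle|^p\,dt .$$
The inner product here is the Fourier transform of a measure $\mu$ with $|\mu|=\sigma$. Since $|\mu*\mu|\leq\sigma*\sigma$, the integral of its fourth power is at most $I_4$. In particular $k$ is finite, and $k(\psi,\psi)=1$.

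The kernel $|\langle\cdot,\cdot\rangle|^p$ is positive definite, because $p$ is even. Integrate its value at $(\rho(t)\psi,\rho(t')\psi')$ over $t,t'$ in a large ball, and divide by the volume of the ball. In the limit we get $I_pk$, so $k$ is positive definite, too. Choose $T$ with $\langle T(\psi),T(\psi')\rangle=k(\psi,\psi')$. It is translation invariant. The inequality $x^p-y^p\leq px^{p-1}|x-y|$ for $x,y\geq0$ gives $1-k(\psi,\psi')\leq p(I_4/I_p)\|\psi-\psi'\|$, which proves (1). If $k(\psi,\psi')\geq\frac12$ then $I_p/2\leq I_4\sup_t|\langle\rho(t)\psi,\psi'\rangle|^{p-4}$, which proves (2).
\end{proof}

Given $\sigma$ and $\eta>0$, call $\psi\in\mathcal U$ {\it round} if for a set of $h\in B_\eta$ of relative measure at least $9/10$ some isometry with linear part $h$ moves $\psi$ by at most $2\alpha$.

\begin{lemma}\label{center}
There are a constant $K=K(\sigma,\eta)$ and a point $\beta(\psi)\in\R^3$ for every round $\psi$ such that the following holds. If $\psi,\psi'$ are round and $d(\rho(\gamma)\psi,\psi')\leq\alpha$ for an isometry $\gamma$, then $|\gamma\beta(\psi)-\beta(\psi')|\leq K$.
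\end{lemma}

\begin{proof}
Since $\langle\rho(t)\psi,\psi\rangle=\hat\sigma(t)$ tends to zero at infinity, there is a $K_0$ such that a translation moving some $\psi\in\mathcal U$ by at most $1$ has length at most $K_0$. Choose $\eta'\leq1$ so that $B_\eta\cap B_\eta h^{-1}$ has more than half the measure of $B_\eta$ for every $h\in B_{\eta'}$.

Let $\psi$ be round. Every $h\in B_{\eta'}$ is of the form $h_1^{-1}h_2$, where $h_1,h_2$ belong to the set in the definition of roundness. So there is an isometry $\gamma_h=(h,w(h))$ that moves $\psi$ by at most $4\alpha$. The function $w$ is bounded, since the functions $\rho(h,0)\psi\cdot\overline\psi$ form a compact subset of $L^1(S^2)$, and so their Fourier transforms tend to zero uniformly at infinity. If $h,h',hh'\in B_{\eta'}$ then the translation $\gamma_h\gamma_{h'}\gamma_{hh'}^{-1}$ moves $\psi$ by at most $12\alpha$. Hence
\begin{equation}\label{cocycle}
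|w(h)+hw(h')-w(hh')|\leq K_0 .
\end{equation}

We claim that there is a $K_1=K_1(K_0,\eta')$ such that every bounded $w$ satisfying \eqref{cocycle} is uniformly within $K_1$ of a function $h\mapsto\beta-h\beta$. Suppose not. After subtracting such functions and rescaling, we get functions $w_k$ with $|w_k|\leq2$ that have distance $1$ from this family and satisfy \eqref{cocycle} with $\eps_k\to0$ in place of $K_0$. If $h\in B_{\eta'/j}$ then $w_k(h^j)$ is within $j\eps_k$ of $(1+h+\dots+h^{j-1})w_k(h)$, and this matrix stretches every vector by at least $j/2$. So $|w_k(h)|\leq4/j+2\eps_k$. By \eqref{cocycle} and the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a continuous $w$ for which the left side of \eqref{cocycle} vanishes. The local homomorphism $h\mapsto(h,w(h))$ extends to the simply connected group $SU(2)$. Its compact image fixes a point $\beta$. Thus $w(h)=\beta-h\beta$ near the identity, and then on $B_{\eta'}$ by taking powers. This contradiction proves the claim.

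So we can choose $\beta=\beta(\psi)$ with $|\gamma_h\beta-\beta|\leq K_1$ for all $h\in B_{\eta'}$. Let $\gamma'_h$ and $\beta'$ belong to $\psi'$. The isometry $\gamma\gamma_h\gamma^{-1}$ moves $\psi'$ by at most $6\alpha$, and its linear part $h'$ runs over $B_{\eta'}$ as $h$ does. It differs from $\gamma'_{h'}$ by a translation that moves $\psi'$ by at most $10\alpha$, and hence has length at most $K_0$. Therefore $\gamma'_{h'}$ displaces both $\gamma\beta$ and $\beta'$ by at most $K_0+K_1$. So $|(h'-1)(\gamma\beta-\beta')|\leq2(K_0+K_1)$ for all $h'\in B_{\eta'}$, which bounds $|\gamma\beta-\beta'|$.
\end{proof}

\begin{pro}\label{prop}
Let $\Gamma$ consist of isometries of $\R^3$ with algebraic linear parts. Every acyclic $\Gamma$-graph that is not hyperfinite carries a nonzero bounded circulation.
\end{pro}

\begin{proof}
Suppose that $F$ is a counterexample. By (F2) we may assume that $F$ is $\kappa$-expanding. It has a drifting sequence by Lemma~\ref{drift}. Let $\eps>0$ be small. The implied constants below depend only on $F$. We make the following choices, in this order.
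\begin{itemize}
\item Take the cells and the maps $U^k$ from Lemma~\ref{local}, and let $\eta_1\leq1$ be given by Lemma~\ref{rigid} for these cells and $\eps$.
\item Put $\sigma=\sigma_s$ with $s=\eta_1/2$. Every point in its support is of the form $he$ with $h\in B_{\eta_1}$.
\item Choose $\eta\leq\eta_1$ with $\|\sqrt{\sigma}-\sqrt{\sigma\circ h}\|\leq\alpha$ for all $h\in B_\eta$. Take $K$ from Lemma~\ref{center}.
\item Split $O(3)$ into finitely many Borel sets such that $g^{-1}g'\in B_\eta$ for any $g,g'$ in the same set. A {\it box} is the product of a cell and one of these sets.
\item Consider the finitely many systems of affine equations of the form $\gamma c_J=c_{J'}$, where $\gamma\in\Gamma$ and the unknowns $c_J\in\R^3$ are indexed by the boxes. Choose $r_0$ such that each of these systems that can be solved with errors at most $3K/r_0$ can be solved exactly.
\end{itemize}

As $k\to\infty$, the Fourier transforms of the $U^k_x$ tend to zero in $L^2$ on the ball of radius $r_0$. Fix a large $k$ and use Plancherel's formula in polar coordinates. We find an $r>r_0$ such that a constant multiple $\varphi_x(\zeta)$ of $\widehat{U^k_x}(r\zeta)$, $\zeta\in S^2$, satisfies
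\begin{equation}\label{inv}
\int_V\|\varphi_x\|^2=1\quad\text{and}\quad\int_E\|\rho(\theta,rv)\varphi_x-\varphi_y\|^2\leq4\eps .
\end{equation}
Here and below $(\theta,v)$ is the label $\gamma(x,y)$, and $S^2$ and $O(3)$ carry their invariant probability measures. Define
$$a(x,g)=|\varphi_x(ge)|,\qquad\psi_{x,g}(\zeta)=\sqrt{\sigma(\zeta)}\,\sgn\varphi_x(g\zeta),\qquad t=r(\theta g)^{-1}v,$$
where $\sgn z=z/|z|$ and $\sgn0=1$. Then $\psi_{x,g}\in\mathcal U$, $\|a\|_2=1$ and $\E(a)\leq4\eps$. The choice of $\eta$ gives
\begin{equation}\label{shift}
\|\psi_{x,gh}-\rho(h^{-1},0)\psi_{x,g}\|\leq\alpha\quad\text{for }h\in B_\eta .
\end{equation}
We will use that $a\|\xi-\xi'\|\leq2\|a\xi-a'\xi'\|$ for unit vectors $\xi,\xi'$ and $a,a'\geq0$.

\smallskip
{\bf Claim 1:} $\displaystyle\int_E\int a(x,g)^2\,\|\psi_{y,\theta g}-\rho(t)\psi_{x,g}\|^2\,dg=O(\eps)$.

\begin{proof}
Put $\Psi_{x,g}(\zeta)=\sqrt{\sigma(\zeta)}\,\varphi_x(g\zeta)$. By Lemma~\ref{rigid} applied to $a$, we have $\int_V\int(|\varphi_x(g\zeta)|-a(x,g))^2\,dg=O(\eps)$ for every $\zeta$ in the support of $\sigma$. Hence $\int_V\int\|\Psi_{x,g}-a(x,g)\psi_{x,g}\|^2\,dg=O(\eps)$. On the other hand, \eqref{inv} says that $\int_E\int\|\Psi_{y,\theta g}-\rho(t)\Psi_{x,g}\|^2\,dg\leq4\eps$.
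\end{proof}

Call $(x,g)$ {\it good} if $\|T(\psi_{x,gh^{-1}})-T(\psi_{x,g})\|\leq1$ for at least $9/10$ of the $h\in B_\eta$. In this case $\psi_{x,g}$ is round, by Lemma~\ref{embed}(2) and \eqref{shift}. Call a triple $(x,y,g)$ with $x\sim y$ {\it good} if $(x,g)$ and $(y,\theta g)$ are good and $\|\psi_{y,\theta g}-\rho(t)\psi_{x,g}\|\leq\alpha$.

\smallskip
{\bf Claim 2:} The integral of $a(x,g)^2$ over the triples that are not good is $O(\sqrt\eps)$.

\begin{proof}
Let $\Phi(x,g)=a(x,g)T(\psi_{x,g})$. Claim 1, Lemma~\ref{embed}(1) and the Cauchy--Schwarz inequality give $\E(\Phi)=O(\sqrt\eps)$. By Lemma~\ref{rigid},
$$\int_V\int a(x,g)^2\,\|T(\psi_{x,gh^{-1}})-T(\psi_{x,g})\|^2\,dg=O(\sqrt\eps)\quad\text{for every }h\in B_\eta .$$
Averaging over $h$ shows that the integral of $a^2$ over the pairs that are not good is $O(\sqrt\eps)$. Since $\E(a)\leq4\eps$, this takes care of both ends of a triple. The remaining condition is covered by Claim 1.
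\end{proof}

{\bf Claim 3:} There are points $c_J\in\R^3$, one for each box, such that $\gamma(x,y)c_J=c_{J'}$ whenever $(x,y,g)$ is good, $(x,g)\in J$ and $(y,\theta g)\in J'$.

\begin{proof}
For a good pair put $c(x,g)=g\beta(\psi_{x,g})/r$. By \eqref{shift} and Lemma~\ref{center}, any two values of $c$ in the same box are within $K/r$. For a good triple Lemma~\ref{center} gives $|\beta(\psi_{x,g})+t-\beta(\psi_{y,\theta g})|\leq K$. Multiplying by $\theta g/r$ we get $|\gamma(x,y)c(x,g)-c(y,\theta g)|\leq K/r$. So the required equations can be solved with errors at most $3K/r$, and hence exactly.
\end{proof}

Let $Z_0$ be the finite set of the points $c_J$, and $Z=\Lambda Z_0$. For $(x,z)\in V\times Z$ let $m(x,z)$ be the integral of $a(x,g)^2$ over those $g$ for which the box $J$ of $(x,g)$ has $c_J=z$. The function $m$ has integral one and vanishes outside $V\times Z_0$. Claims 2 and 3 and $\E(a)\leq4\eps$ imply
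$$\int_E\sum_{z\in Z}|m(x,z)-m(y,\gamma(x,y)z)|=O(\sqrt\eps).$$
So there is a level set $W=\{m>\tau\}$, $\tau>0$, of positive measure such that the edges of $F\times Z$ leaving $W$ have measure $O(\sqrt\eps)\lambda(W)$. For small $\eps$ this is less than $\kappa\lambda(W)$, so by (F3) the graph induced on $W$ is not hyperfinite.

Assign the position $x-z$ to the vertex $(x,z)\in W$, using a separate set of sheets for each $z\in Z_0$. Since $\gamma x-\gamma z=\theta(\gamma)(x-z)$, the graph on $W$ becomes a $\theta(\Gamma)$-graph. By (F2) it has an expanding induced subgraph $F'$ of positive measure, and $F'$ has a drifting sequence by Lemma~\ref{drift}. All labels of $F'$ are linear, so every component lies on a sphere centered at the origin. By Fubini's theorem a subsequence is drifting on almost every such sphere, and some of these spheres meet $F'$ in a set of positive area. This contradicts Lemma~\ref{sphere}.
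\end{proof}

We return to $\R^n$ and to both cases of the Theorem.

\begin{lemma}\label{half}
Let $G$ be a $\Gamma$-graph, where $\Lambda$ is as in Theorem~\ref{main}. If an integer valued function is the divergence of a bounded flow then it is the divergence of a bounded flow with values in $\frac12\Z$.
\end{lemma}

\begin{proof}
Let $\phi_0$ be the given flow. The flows $\phi$ with the same divergence and $\lfloor\phi_0\rfloor\leq\phi\leq\lceil\phi_0\rceil$ form a weak$^*$ compact convex set. Let $\phi$ be an extreme point. Let $F$ be the graph formed by the edges where $\phi$ is not an integer and their endpoints. Its degrees are at least two. Let $F_\tau$ consist of the edges where the distance of $\phi$ from $\Z$ is at least $\tau>0$.

By extremality $F_\tau$ has no nonzero bounded circulation. In particular it is acyclic almost everywhere, since a Borel family of disjoint oriented cycles carries a circulation. By (F1) or Proposition~\ref{prop} it is hyperfinite, so its average degree on $V(F)$ is at most two. Letting $\tau\to0$ we see that almost every component of $F$ is a bi-infinite path. Along such a path $\phi$ is constant modulo $1$, and reversing the direction changes the sign of this constant. If the constant is not $\frac12$ then exactly one direction makes it lie in $(0,\frac12)$. Unit flow in this direction is a bounded circulation, so these paths form a nullset.
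\end{proof}

\begin{lemma}\label{relay}
Let $G$ be a bipartite $\Gamma$-graph with classes $A$ and $B$. Assume that $1_A-1_B$ is the divergence of a bounded integer flow. Then almost all of $A$ can be measurably matched to almost all of $B$ so that matched vertices are at bounded distance in $G$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal Borel matching, and let $A_0,B_0$ be the sets of unmatched vertices. Subtract the unit flow from $A$ to $B$ along $M$. We get a bounded integer flow with divergence $1_{A_0}-1_{B_0}$. Represent it by parallel directed arcs, and pair the incoming and outgoing arcs at each vertex in a Borel way, leaving one arc unpaired at each vertex of $A_0\cup B_0$. The arcs have finite measure, so the trails starting in $A_0$ or ending in $B_0$ are almost all finite. They give a bijection between $A_0$ and $B_0$, but may be long.

By the maximality of $M$, we can assign to each arc an edge of $M$ within distance one of its tail. Each edge of $M$ is assigned to at most $L$ arcs, for some constant $L$. Cut each trail into consecutive blocks of $2L$ arcs and a shorter remainder. Join each block to the edges of $M$ assigned to its arcs. In this bipartite graph every measurable set of blocks has a neighborhood of at least twice its measure. Hence there is a measurable matching that covers almost every block. This is the argument of Lyons and Nazarov \cite{LN}: once the augmenting paths of length at most $2k+1$ have been eliminated, the uncovered blocks have measure $O(2^{-k})$, and so the matchings converge by the Borel--Cantelli lemma.

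Suppose that a trail runs from $a$ to $b$, and that its blocks are matched, in order, to the edges $a_1b_1,\dots,a_kb_k$ of $M$. Replace these edges by the pairs $ab_1,a_1b_2,\dots,a_kb$, or add the pair $ab$ if $k=0$. Doing so for all trails gives the required matching, with distances at most $4L+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $A$ and $B$ are Borel. The graph $G=G(\Gamma)$ is a graph of the above kind on two sheets, with labels in $\Gamma\cup\Gamma^{-1}\cup\{1\}$. A measurable perfect matching of $G$ clearly gives (H) and (P).

Assume (H), and put $f=1_A-1_B$, so that $\int f=0$. We first show that $f=\dv\phi$ for a flow with $|\phi|\leq1$. Otherwise the Hahn--Banach theorem gives a $p\in L^1(V)$ with $\int fp>\frac12\int_E|\nabla p|$. Then for some level set $W$ of $p$, the integral $\int_Wf$ exceeds the measure of the edges leaving $W$. But (H) gives $\int_Wf\leq\lambda(N(W\cap A)\setminus W)$, which is at most the measure of these edges.

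Now assume (P) as well. Let $\chi$ be the unit flow from $A$ to $B$ on the edges given by (P). Its divergence is odd, so $(\phi-\chi)/2$ has integer divergence. By Lemma~\ref{half} there is a bounded flow $\phi'$ with values in $\frac12\Z$ and the same divergence. Then $2\phi'+\chi$ is a bounded integer flow with divergence $f$. Lemma~\ref{relay} gives a measurable equidecomposition up to nullsets, by elements of $\langle\Gamma\rangle$. This proves (1).

For (2), note that almost every finite component has even order, since $f$ is a divergence. Choose a spanning tree in each of them in a Borel way. By \cite[Theorem 2.1]{CGMT}, a locally finite measure preserving graph with infinite components that is nowhere two-ended has, almost everywhere, a Borel spanning forest whose trees are one-ended. Apply this to the infinite components. Keep an edge of the resulting forest if it cuts off a finite subtree of odd order. Then every vertex has odd degree.
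\end{proof}

The proof applies without change to $2A$ and $2B$, using four sheets. If $G(\Gamma)$ satisfies (H) then so does the corresponding graph for $2A$ and $2B$. This graph also satisfies (P): join the two copies of every vertex by a measurably chosen path of length two, and add these paths modulo $2$. So (H) alone implies that $2A$ and $2B$ are measurably equidecomposable up to nullsets.

\begin{proof}[Proof of Corollary~\ref{gardner}]
Let $\Gamma$ be the finite set of isometries used in the equidecomposition. Every measurable subset $U$ of a class is equidecomposable to a subset of $N(U)$. An invariant finitely additive extension of $\lambda$ shows that (H) holds. This gives the statement on $2A$ and $2B$.

Assume that $A$ contains a half-open cube $Q$, and regard $Q$ as a torus. Choose two translations of this torus that generate a free action of $\Z^2$. Let $S$ be a finite symmetric set of translations of $\R^n$ that contains the identity, realizes these two maps piecewise, and satisfies $A\subseteq SQ$. The group $\langle\Gamma\cup S\rangle$ is amenable, and $G(\Gamma S)$ satisfies (H). Two points of $A$ that differ by an element of $S$ have a common neighbor in this graph. So every component meets $Q$ and has at least quadratic growth. Almost every two-ended component has linear growth \cite[Section 2]{BKS}, and hence Theorem~\ref{main} applies. The exceptional nullsets can be removed as explained after the Theorem.
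\end{proof}

\begin{proof}[Proof of Corollary~\ref{cancel}]
The equidecomposition of $mA$ and $mB$ projects to a measurable $m$-regular bipartite multigraph on the edges of some $G(\Gamma)$. Counting edges gives (H). If $m$ is odd then the edges of odd multiplicity give (P). A regular bipartite multigraph has a perfect matching, so $A$ and $B$ are $\Gamma$-equidecomposable with arbitrary pieces, and no nullset has to be removed.
\end{proof}

\end{document}
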